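\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ro}{\rho}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Stable and causal holographic dark energy linearly interacting with dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study modified holographic Ricci dark energy coupled to cold dark matter, with the
holographic relation imposed at every point of an inhomogeneous spacetime. The relation
then fixes the squared sound speed $v^2$ in terms of the interaction. We show that every
accelerating model whose energy transfer depends only on the densities and on the
expansion of the dark matter is ill posed. A term linear in the derivative of the total
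density removes the instability: with it, every analytic background interaction extends
to a causal and well posed nonlinear theory. For the general linear interaction of
Chimento, Forte and Richarte, with asymptotic barotropic index $0<\ga_s<2/3$, the model is
well posed and causal if and only if $0<v^2\le1$. Its scalar perturbations decay uniformly
on all scales if and only if $v^2>\ga_s(1-\ga_s)/[(2-\ga_s)(2-3\ga_s)]$. For $v^2>0$ we
prove that their exact solution is nonlinearly stable to the future, without symmetry
assumptions, so the ratio of the dark densities tends to the same constant everywhere. We
also give the growth of structure in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Supernovae, the microwave background and baryon acoustic oscillations agree that the
cosmic expansion is speeding up \cite{SN,PlanckDESI}. A cosmological constant fits this
fact, but it explains neither its own size nor why it is comparable to the matter density
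today. Holographic models address these questions by tying the dark energy density to an
infrared length \cite{CKN,Li}, which can be built from the Ricci scalar \cite{Gao} or from
a more general combination of $H^2$ and $\dot H$ \cite{GO}. Chimento, Forte and Richarte
\cite{CFR} coupled such a component to dark matter through the general linear interaction
of Ref.~\onlinecite{Chimento}. They solved the Friedmann-Robertson-Walker (FRW) equations,
fitted the solution to Hubble data, and found that the ratio of the dark densities tends
to a constant, which eases the coincidence problem. That result, like later fits of the
same family \cite{Cid}, concerns an exactly homogeneous universe.

What is known about inhomogeneities is discouraging. Feng and Li \cite{FengLi} and Karwan
and Thitapura \cite{KT} imposed the Ricci relation on the perturbations of the uncoupled
model, and the latter found modes whose growth rate is proportional to the wave number.
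Other authors impose the relation on the background only and close the perturbations with
a separate assumption. Adiabatic dark energy leads to instabilities except in special
configurations, both without \cite{delCampo} and with \cite{Herrera} an interaction.
Recent data analyses treat the sound speed or the degree of clustering as a free input
\cite{Cardona,GCS}. For a non-holographic fluid with a prescribed sound speed, Richarte
\emph{et al.} \cite{Frozen} have shown at linear order that a transfer containing the
divergence of the dark energy flux rescales the propagation speed and alters the growth.
A term of that kind is central here. To our knowledge, no accelerating model that obeys
the Ricci relation pointwise has been shown to be stable, even at linear order.

We will obtain such models and prove their stability in the full nonlinear theory. In
Sec.~II we compute the sound speed for a general interaction, exclude the usual couplings,
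and construct a well posed extension of any analytic background interaction. In Sec.~III
we find exactly which linear interactions are admissible, and we extend the attractor of
Ref.~\onlinecite{CFR} from FRW universes to an open set of inhomogeneous ones. As in that
work, the universe contains only the two dark components.

\section{The interacting model}

We set $8\pi G=1$ and use the signature $(-+++)$. The flat FRW model of
Ref.~\onlinecite{CFR} is
\begin{equation}\label{frw}
3H^2=\ro=\ro_c+\ro_x,\qquad \ro_x=\frac{2\dot H+3\al H^2}{\Delta},\qquad
\ro_c'+\al\ro_c=-Q,
\end{equation}
where $\Delta=\al-\bb$, a prime denotes $d/d(3\ln a)$, and $Q=Q(\ro,\ro')$. We assume
$\Delta>0$ throughout, as holds for the Ricci cutoff.

In a general spacetime let $u^\mu$ be the velocity of the dark matter,
$\Theta=\nabla_\mu u^\mu$ its expansion, $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$ the
projector and $D_\mu$ the projected derivative. A dot means $u^\mu\nabla_\mu$. With the
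same decomposition as in Ref.~\onlinecite{Frozen}, we take
\begin{equation}\label{T}
T_c^{\mu\nu}=\ro_cu^\mu u^\nu,\qquad
T_x^{\mu\nu}=\ro_xu^\mu u^\nu+p\,h^{\mu\nu}+J^\mu u^\nu+u^\mu J^\nu,\qquad J^\mu u_\mu=0 .
\end{equation}
At linear order this includes any perfect fluid, whose velocity is
$u^\mu+J^\mu/(\ro_x+p)$. We write the holographic relation as
\begin{equation}\label{cutoff}
\ro_x=\frac1\Delta\Big[\frac R3+\Big(\al-\frac43\Big)G_{\mu\nu}u^\mu u^\nu\Big].
\end{equation}
This is the only scalar linear in the curvature, built from $g$ and $u$ with constant
coefficients and no $\epsilon$ tensor, that reduces to (\ref{frw}). For $\al=4/3$ it is
the Ricci cutoff $\ro_x=R/3\Delta$. The Einstein equations give $R=\ro-3p$ and
$G_{\mu\nu}u^\mu u^\nu=\ro$, so (\ref{cutoff}) is equivalent to
\begin{equation}\label{eos}
p=(\bb-1)\ro+\Delta\ro_c .
\end{equation}
No freedom is left in the pressure perturbation. Moreover
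$(\ro+p)/\ro=\bb+\Delta\ro_c/\ro$, so a model with $\ro_c>0$ that accelerates at some
time must have
\begin{equation}\label{beta}
\bb<2/3 .
\end{equation}

We let the components exchange energy and momentum according to
\begin{equation}\label{transfer}
\nabla_\nu T_c^{\mu\nu}=-\nabla_\nu T_x^{\mu\nu}=\cQ u^\mu+\chi J^\mu .
\end{equation}
At linear order the coefficient $\chi$ covers a drag force, as well as transfers parallel
to the dark energy velocity or to the total velocity. The projections of
(\ref{transfer}) give $\dot\ro_c+\Theta\ro_c=\cQ$, $\ro_c\dot u^\mu=\chi J^\mu$ and
\begin{subequations}\label{cons}
\begin{gather}
\dot\ro+\Theta(\ro+p)+D\!\cdot\!J+2\dot u\!\cdot\!J=0,\label{consa}\\
h^\mu{}_\nu\dot J^\nu+\Theta J^\mu+J^\nu\nabla_\nu u^\mu+D^\mu p+(\ro+p)\dot u^\mu=0 .
\label{consb}
\end{gather}
\end{subequations}
Differentiating (\ref{eos}) closes the system:
\begin{equation}\label{pdot}
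\dot p=(\bb-1)\dot\ro+\Delta(\cQ-\Theta\ro_c).
\end{equation}

\subsection{The sound speed}

Let $\cQ$ be any smooth function of $\ro_c$, $\ro_x$, $\Theta$ and $D\!\cdot\!J$. At
linear order this also allows a dependence on $R$, on $\dot\ro$, and on the expansions of
the dark energy and of the total fluid,
\begin{equation}
\Theta_x=\Theta+\frac{D\!\cdot\!J}{\ro_x+p},\qquad
\Theta_T=\Theta+\frac{D\!\cdot\!J}{\ro+p}.
\end{equation}
On a flat FRW background with $\ro_c>0$ we define
\begin{equation}\label{v}
\zeta=-\frac{\partial\cQ}{\partial(D\!\cdot\!J)},\qquad v^2=\bb-1+\Delta\zeta .
\end{equation}

Consider a scalar mode of wave number $k>0$ on the slices orthogonal to $u^\mu$. Write
$\theta=\delta\Theta$ and $D\!\cdot\!J=kj/a$. The equation $\ro_c\dot u^\mu=\chi J^\mu$
fixes the lapse perturbation, $\phi=-a\chi j/k\ro_c$. Equations (\ref{cons}),
(\ref{pdot}) and the Raychaudhuri equation then give
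\begin{subequations}\label{lin}
\begin{align}
\partial_t\delta\ro&=-\frac ka\,j-3H(\delta\ro+\delta p)-(\ro+p)\theta+\dot\ro\,\phi,\\
\partial_t\theta&=\frac ka\frac{\chi}{\ro_c}\,j-2H\theta-\frac12(\delta\ro+3\delta p)
+3\dot H\phi,\\
\partial_t\delta p&=-\frac ka\,v^2j+\ell_1\delta\ro+\ell_2\delta p+\ell_3\theta+\dot p\,\phi,\\
\partial_tj&=\frac ka\,\delta p-\Big[4H+\frac{\chi(\ro+p)}{\ro_c}\Big]j,
\end{align}
\end{subequations}
where the $\ell_i(t)$ do not depend on $k$. These equations hold on all scales. The four
initial values are free, because the Einstein constraints merely determine the spatial
curvature and the shear from them. The matrix that multiplies $k$ in (\ref{lin}) has
eigenvalues $0$, $0$ and $\pm\sqrt{-v^2}/a$.

We will use the following elementary fact twice. Suppose that
$\partial_tY=\lambda[\mathsf M(t)+o(1)]Y$ as $\lambda\to\infty$, uniformly near $t_0$,
that $\mathsf M$ is continuous, and that $\mathsf M_0=\mathsf M(t_0)$ has an eigenvalue
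with positive real part. Choose $\sigma>0$ below that real part and different from the
real part of every eigenvalue. Solving the Lyapunov equation on the stable and unstable
subspaces of $\mathsf M_0-\sigma$ gives a Hermitian $\mathsf L$, positive on the unstable
subspace, with
$(\mathsf M_0-\sigma)^\dagger\mathsf L+\mathsf L(\mathsf M_0-\sigma)>0$. This strict
inequality survives small changes of the matrix. Hence, for large $\lambda$ and on a time
interval independent of $\lambda$,
\begin{equation}\label{lemma}
\partial_t(Y^\dagger\mathsf LY)\ge2\sigma\lambda\,Y^\dagger\mathsf LY ,
\end{equation}
and some solution grows at least like $e^{\sigma\lambda(t-t_0)}$.

Apply this to (\ref{lin}) with $\lambda=k$. If $v^2<0$ at some instant, the amplification
exceeds every power of $k$ in an arbitrarily short time. No Sobolev norm of the data then
controls the solution, and the problem is ill posed. Together with (\ref{beta}) this gives
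our first result.

\emph{An accelerating model can be well posed only if, at all times,}
\begin{equation}\label{nogo}
\zeta\ge\frac{1-\bb}{\Delta}>\frac1{3\Delta}.
\end{equation}
\emph{In particular, every interaction $\cQ(\ro_c,\ro_x,\Theta)$, linear or not, gives an
ill posed model for every $\chi$.}

This excludes constant decay rates, and couplings $3Hq(\ro_c,\ro_x)$ in which $3H$ is read
as $\Theta$ or as $\sqrt{3\ro}$. Reading $3H$ as $\Theta_x$ or $\Theta_T$ gives
$\zeta=-q/(\ro_x+p)$ or $\zeta=-q/(\ro+p)$. These choices also violate (\ref{nogo})
whenever non-phantom dark energy feeds the dark matter, $q\ge0$. For $\cQ=0$ and
$\al=4/3$ we recover the rate $k\sqrt{1-\bb}/a$ of Ref.~\onlinecite{KT}.

\subsection{The Cauchy problem}

Condition (\ref{nogo}) can be met without changing the background. Given any analytic
$Q(\ro,\ro')$, we replace $\ro'$ by $-(\ro+p)$ in it, set $\chi=0$, and take
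\begin{equation}\label{Qcov}
\cQ=-\Theta\,[Q+(\al-1)\ro_c]+\zeta\,[\dot\ro+\Theta(\ro+p)],
\end{equation}
with a constant $\zeta$ for which $v^2>0$. The dark matter follows geodesics. The last
bracket equals $-D\!\cdot\!J$ and vanishes in FRW, so (\ref{frw}) is recovered.

We take the dark matter to be irrotational, $u=\partial_t$ in Gaussian coordinates, with
spatial sections $\mathbb T^3$. Let $e_0=u$ and $e_i=e_i^a\partial_a$ be an orthonormal
frame parallel along $u$, and define
\begin{equation}
K_{il}=g(e_l,\nabla_{e_i}u),\qquad
N_{il}=\tfrac12\epsilon_{lmn}\,g(e_m,\nabla_{e_i}e_n).
\end{equation}
Equations (\ref{cons}) and (\ref{pdot}) become, exactly,
\begin{subequations}\label{matter}
\begin{align}
\partial_t(\ro-p/v^2)&=-\Theta\,(\ro+p-F/v^2),\\
\partial_tp+v^2D\!\cdot\!J&=-\Theta F,\label{matterb}\\
\partial_tJ_i+e_i(p)&=-\Theta J_i-K_{ji}J_j,
\end{align}
\end{subequations}
where
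\begin{equation}\label{F}
F(\ro,p)=(\bb-1)(\ro+p)+\Delta(\al\ro_c+Q).
\end{equation}
Here $\Theta=K_{ii}$, and $D\!\cdot\!J$ is $e_i(J_i)$ plus a term bilinear in $N$ and $J$.

For the geometry we use a frame reduction of the type introduced in
Refs.~\onlinecite{ERW,FS}. Let $\simeq$ mean equality up to quadratic forms in $(K,N)$
with constant coefficients. With $R_{ABCD}=g(e_A,R(e_C,e_D)e_B)$, the definition of the
curvature gives
\begin{align}
R_{l00i}&\simeq\partial_tK_{il},&
\tfrac14\epsilon_{ijk}\epsilon_{lmn}R_{mnjk}&\simeq\epsilon_{ijk}e_j(N_{kl}),\nonumber\\
\tfrac12\epsilon_{lmn}R_{mn0i}&\simeq\partial_tN_{il},&
\tfrac12\epsilon_{ijk}R_{l0jk}&\simeq\epsilon_{ijk}e_j(K_{kl}).
\end{align}
By the algebraic symmetries of the Riemann tensor, the difference of the two curvature
terms in the first line is $R_{il}-\delta_{il}G_{00}$, and the sum of those in the second
line is $\epsilon_{ilk}R_{0k}$. The Einstein equations say that
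$R_{il}=\frac12(\ro-p)\delta_{il}$, $G_{00}=\ro$ and $R_{0k}=-J_k$. Using also
$[e_0,e_i]=-K_{ij}e_j$, we obtain
\begin{subequations}\label{grav}
\begin{align}
\partial_te_i^a&=-K_{ij}e_j^a,\\
\partial_tK_{il}-\epsilon_{ijk}e_j(N_{kl})&\simeq-\tfrac12(\ro+p)\delta_{il},\\
\partial_tN_{il}+\epsilon_{ijk}e_j(K_{kl})&\simeq-\epsilon_{ilk}J_k .
\end{align}
\end{subequations}

Treat $K$ as a general matrix and divide (\ref{matterb}) by $v^2$. Then (\ref{matter})
and (\ref{grav}) form a symmetric hyperbolic system for $(e,K,N,\ro-p/v^2,p,J)$. Its
principal part consists of three copies of the Maxwell operator, one acoustic operator and
transport along $u$. The characteristic speeds are therefore $0$, $\pm1$ and $\pm v$.

We use two standard theorems on such systems.
\begin{itemize}
\item[(i)] Smooth data have a unique local smooth solution. It depends continuously on
the data in $H^s$, $s\ge3$, and propagates no faster than the largest characteristic
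speed. It continues as long as its $C^1$ norm is bounded and its values stay in a compact
subset of the domain of the coefficients \cite{Kato}.
\item[(ii)] If the coefficients and the data are analytic, the solution is analytic
throughout its interval of smooth existence \cite{AM}.
\end{itemize}

It remains to check that the solution satisfies all the Einstein equations. The free data
are a metric $h_{ab}$, a symmetric $K_{ab}$ and a function $p$. The constraints simply
define
\begin{equation}\label{constraints}
\ro=\tfrac12\big({}^{3}\!R+\Theta^2-K_{ij}K_{ij}\big),\qquad J_i=D_i\Theta-D_jK_{ji},
\end{equation}
and we assume that $(\ro,p)$ lies in the domain of $F$. The initial frame is obtained by
the Gram-Schmidt process.

Suppose first that the data are analytic. In Gaussian coordinates, the spatial equations
$R_{ab}=\frac12(\ro-p)h_{ab}$ and Eqs.~(\ref{matter}) form a Cauchy-Kovalevskaya system,
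which has an analytic solution for a short time. Equations (\ref{matter}) imply that the
total energy-momentum tensor is conserved. The Bianchi identities then give a linear
homogeneous system for the constraints, which therefore remain zero. This spacetime solves
(\ref{matter}) and (\ref{grav}), so it coincides with the solution provided by (i). By
(ii), the field equations and the relations defining $K$ and $N$ are identities between
analytic functions. They hold for a short time, hence on the whole interval of existence.
The frame stays invertible because it obeys a linear ordinary differential equation.

For smooth data, we approximate $(h,K,p)$ by trigonometric polynomials and define
$(\ro,J)$ by (\ref{constraints}). The identities pass to the limit by the continuity in
(i). Conversely, every solution of the model solves the reduced system, which gives
uniqueness. We have proved our second result.

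\emph{For every analytic background interaction $Q$ and every $v^2>0$, the model
(\ref{T}), (\ref{cutoff}), (\ref{Qcov}) has a locally well posed nonlinear Cauchy
problem. It is causal exactly when $v\le1$.}

\subsection*{$Q=(1-\al)\ro_c$}

In this case the two components are separately conserved in the background, as in the
original Ricci model. Equations (\ref{Qcov}) and (\ref{F}) reduce to
$\cQ=-\zeta D\!\cdot\!J$ and $F=\bb p$, so the transfer acts on the inhomogeneities alone.
It removes the instability of Ref.~\onlinecite{KT}, and keeps the model causal, when
$1-\bb<\Delta\zeta\le2-\bb$. Nothing in (\ref{matter}) is divided by $\ro_x+p$. The
equations thus stay regular at a crossing of the phantom divide, where the adiabatic
closure of Refs.~\onlinecite{delCampo,Herrera} breaks down.

\section{Stability constraints}

From now on we write $\ga$ for $\ga_s=1+\om_s$ and assume $0<\ga<2/3$. The general linear
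interaction is \cite{Chimento,CFR}
\begin{equation}\label{Qlin}
Q=c_1\frac{(\ga-\al)(\ga-\bb)}{\Delta}\ro+c_2(\ga-\al)\ro_c-c_3(\ga-\bb)\ro_x
-c_4\frac{(\ga-\al)(\ga-\bb)}{\ga\Delta}\ro' ,
\end{equation}
with $\sum c_i=1$. An early dust era is obtained by requiring
\begin{equation}
c_1(\ga-\al)(\ga-\bb)-c_2\bb(\ga-\al)-c_3\al(\ga-\bb)=\al\bb-\ga .
\end{equation}
Equations (\ref{frw}) then give $\ro''+(1+\ga)\ro'+\ga\ro=0$, that is, $F=\ga p$. The
solution of Ref.~\onlinecite{CFR} is
\begin{equation}\label{bg}
\ro=b_2a^{-3}(1+y),\qquad y=\frac{b_1}{b_2}a^{3(1-\ga)},\qquad
\om\equiv\frac p\ro=-\frac{(1-\ga)y}{1+y},
\end{equation}
with $b_1,b_2>0$. We take $\bb<\ga$ and $\al\ge1$. Both densities are then positive, and
their ratio tends to
\begin{equation}\label{rinf}
r_\infty=\frac{\ga-\bb}{\al-\ga}.
\end{equation}

The two conditions on the $c_i$ can be solved for $c_2$ and $c_3$, since their determinant
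is $\pm\ga\Delta$. The background therefore leaves $c_4$ undetermined. The perturbations
do not. The direct substitutions $3H\to\Theta$ and $3H\ro'\to\dot\ro$ in the transfer
$3HQ$ give precisely (\ref{Qcov}), with
\begin{equation}\label{vc4}
v^2=\bb-1-c_4\,\frac{(\al-\ga)(\ga-\bb)}{\ga}.
\end{equation}
So the term required by (\ref{nogo}) is already present in (\ref{Qlin}). Every choice with
$c_4\ge0$ is ill posed, and this includes each of the four terms taken alone.

The field equations now depend only on $\ga$ and $v$. While $c_4$ is free, no measurement
of the geometry, at any order, can determine $\al$ and $\bb$. This is an instance of the
dark degeneracy \cite{Kunz}. The range $0.25R<\ro_x<0.27R$ quoted in
Ref.~\onlinecite{CFR} thus reflects the value assumed for $\Omega_{c0}$.

Introduce $\tau=\ln a$, $\ka=k/aH$ and
\begin{equation}
\delta=\frac{\delta\ro}{\ro},\qquad\vt=\frac\theta H,\qquad\Pi=\frac{\delta p}{p},\qquad
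W=\frac jp .
\end{equation}
With $\chi=0$ and $\dot p+\ga\Theta p+v^2D\!\cdot\!J=0$, Eqs.~(\ref{lin}) read
\begin{subequations}\label{sys}
\begin{align}
\partial_\tau\delta&=3\om(\delta-\Pi)-(1+\om)\vt-\om\ka W,\\
\partial_\tau\vt&=-\tfrac32\delta-\tfrac12(1-3\om)\vt-\tfrac92\om\Pi,\\
\partial_\tau\Pi&=-\ga\vt-v^2\ka W,\\
\partial_\tau W&=\ka\Pi-(4-3\ga)W .
\end{align}
\end{subequations}

Consider first the borderline case $v=0$. Put $\lambda=\sqrt k$ and use the variables
$(\Pi,W/\lambda,\delta/\lambda^2,\vt/\lambda)$. The terms of order $\lambda$ form a cyclic
matrix, and the fourth power of its eigenvalues is $-3\ga\om/(2a^2H^2)>0$. By
(\ref{lemma}), some modes grow exponentially in $\sqrt k$. Combining this with Sec.~II, we
conclude that \emph{the model (\ref{Qlin}) is well posed and causal if and only if
$0<v^2\le1$.}

For $v^2>0$ we set $E=\delta-\om\Pi/v^2$, $X=(E,\vt)$, $Z=(\Pi,W)$ and $Y=(X,Z)$. Since
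$\partial_\tau\om=3\om(1+\om-\ga)$, the system becomes
\begin{equation}\label{block}
\partial_\tau X=\mathsf AX+\mathsf BZ,\qquad
\partial_\tau Z=(\ka\mathsf S+\mathsf D)Z+\mathsf CX .
\end{equation}
Here $\mathsf D={\rm diag}(0,3\ga-4)$, $\mathsf CX=(-\ga\vt,0)$, and
\begin{gather}
\mathsf A=\begin{pmatrix}3\om&-m\\-\frac32&\frac{3\om-1}2\end{pmatrix},\qquad
\mathsf S=\begin{pmatrix}0&-v^2\\1&0\end{pmatrix},\qquad
\mathsf BZ=-3\om\Pi\begin{pmatrix}1+(1-\ga)/v^2\\(3+1/v^2)/2\end{pmatrix},\nonumber\\
m=1+\om-\frac{\ga\om}{v^2}=\frac{1+\mu y}{1+y},\qquad \mu=\ga+\frac{\ga(1-\ga)}{v^2}.
\label{mu}
\end{gather}

If we put $\om=0$ in these matrices, $X$ decouples and has exponents $1$ and $-3/2$, while
$\partial_\tau(\Pi^2+v^2W^2)\le2\ga|\vt\Pi|$. The propagator from $\tau'$ to $\tau$ is
then bounded by $Ce^{\tau-\tau'}$, whatever the function $\ka(\tau)$. The omitted terms
are $\om$ times a constant matrix, and
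$\int_{-\infty}^\tau|\om|\,d\tau=\frac13\ln(1+y)$. Duhamel's formula and Gronwall's
inequality give
\begin{equation}\label{early}
|Y(a)|\le C\,(1+y)^{C}\,\frac a{a_i}\,|Y(a_i)|,\qquad 0<a_i\le a,
\end{equation}
where $C$ depends only on $\ga$ and $v$. In the dust era no mode of $Y$, on any scale,
outgrows the ordinary growing mode. In particular, that era has no large-scale instability
of the kind found for other coupled fluids \cite{VMM}.

\subsection{The growth of structure}

For large $\ka$ we separate the fast and slow variables by setting
\begin{equation}
\tilde X=X-\ka^{-1}\mathsf B\mathsf S^{-1}Z,\qquad
\tilde Z=Z+\ka^{-1}\mathsf S^{-1}\mathsf CX .
\end{equation}
The matrices, their derivatives and $\partial_\tau\ln\ka=(1+3\om)/2$ are bounded.
Therefore, uniformly in time,
\begin{equation}\label{normal}
\partial_\tau\tilde X=\mathsf A\tilde X+O(|Y|/\ka),\qquad
\partial_\tau\tilde Z=(\ka\mathsf S+\mathsf D)\tilde Z+O(|Y|/\ka).
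\end{equation}
By (\ref{early}), on any bounded interval of $\tau$ the vector $X$ differs by $O(1/k)$
from the solution of $\partial_\tau X=\mathsf AX$ with the same data. For
$\psi=a^2H\vt$, this limiting system is
\begin{equation}\label{psi}
\partial_\tau^2\psi-\tfrac12(1+3\om)\,\partial_\tau\psi-\tfrac32m\psi=0 .
\end{equation}
Multiplying by $1+y$ gives
\begin{equation}\label{psi2}
(\partial_\tau-\tfrac32)(\partial_\tau+1)\psi
+y\,(\partial_\tau-s_+)(\partial_\tau-s_-)\psi=0,
\end{equation}
where $s_+>0>s_-$ are the roots of $s^2+(1-3\ga/2)s-3\mu/2$. This is a hypergeometric
equation in $-y$. With $n=3(1-\ga)$, its growing solution is
\begin{equation}\label{growth}
\psi_\mu=a^{3/2}\;
{}_2F_1\Big(\frac{3-2s_+}{2n},\frac{3-2s_-}{2n};1+\frac5{2n};-y\Big).
\end{equation}

Conserved tracers that move with the dark matter have a density contrast obeying
$\partial_\tau\delta_b=-\vt$. Redshift-space distortions therefore measure
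$f\sigma_8\propto\psi_\mu/a^2H$. For $\mu=0$, Eq.~(\ref{psi}) describes the model with the
same $H(a)$ in which the whole $a^{-3}$ term clusters as dust and the rest is smooth. This
is the more strongly clustering of the two prescriptions in Ref.~\onlinecite{GCS}.

To compare the two models, we write (\ref{psi}) as
$\partial_t(a\dot\psi)=\frac12b_2a^{-2}(1+\mu y)\psi$. It shows that $\psi_\mu$ and
$\dot\psi_\mu$ stay positive. For $\mu>\nu\ge0$ it also gives
\begin{equation}
\partial_t\big[a(\dot\psi_\mu\psi_\nu-\psi_\mu\dot\psi_\nu)\big]
=\tfrac12b_2a^{-2}(\mu-\nu)\,y\,\psi_\mu\psi_\nu>0 .
\end{equation}
The bracket vanishes as $a\to0$, so $\psi_\mu/\psi_\nu$ increases from $1$. By (\ref{mu}),
$v\le1$ means $\mu\ge\ga(2-\ga)$. Thus \emph{causality forces a minimum excess of growth
at fixed early amplitude:}
\begin{equation}
\frac{\psi_\mu}{\psi_0}\ge\frac{\psi_{\ga(2-\ga)}}{\psi_0}>1,\qquad
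\frac{\psi_\mu}{\psi_0}=1+\frac{3\mu y}{n(2n+5)}+O(y^2).
\end{equation}

In the dust era the contrast grows as $a$, even for $v=1$, although dark energy makes up
the fraction $(\al-1)/\Delta$ of the total density. The reason is that sound waves smooth
the pressure, and (\ref{eos}) with $\delta p=0$ makes $\delta\ro_x$ follow $\delta\ro_c$.
A smooth Ricci component with $\bb=0$ would instead lower the exponent to about $0.84$
\cite{GCS}.

\subsection{The decay of perturbations at late times}

At late times $\om\to\ga-1$, and $\mathsf A$ tends to a matrix $\mathsf A_\infty$ with
negative trace and
\begin{equation}
\det\mathsf A_\infty=\frac32\Big[(2-\ga)(2-3\ga)-\frac{\ga(1-\ga)}{v^2}\Big].
\end{equation}
Its eigenvalues $s_\pm-2+3\ga/2$ are both negative exactly when
\begin{equation}\label{vstar}
v^2>v_*^2\equiv\frac{\ga(1-\ga)}{(2-\ga)(2-3\ga)} .
\end{equation}
Assume (\ref{vstar}). For $\tau\ge\tau_1$, with $\tau_1$ large, $\ka$ decreases
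exponentially. We follow a mode through three regimes.

\emph{Large $\ka$.} Let $\mathsf L>0$ solve
$\mathsf A_\infty^T\mathsf L+\mathsf L\mathsf A_\infty=-1$, and put
\begin{equation}
\mathcal V=\tilde X^T\mathsf L\tilde X+\tilde\Pi^2+v^2\tilde W^2
-\frac{4-3\ga}{\ka}\,\tilde\Pi\tilde W .
\end{equation}
Equation (\ref{normal}) gives
\begin{equation}
\partial_\tau\mathcal V=-|\tilde X|^2-(4-3\ga)(\tilde\Pi^2+v^2\tilde W^2)
+O\big(\ka^{-1}+|\om+1-\ga|\big)|Y|^2 .
\end{equation}
For $\ka\ge\ka_1$, with $\ka_1$ and $\tau_1$ large, $\mathcal V$ is equivalent to $|Y|^2$
and decays exponentially at a rate independent of $k$.

\emph{Small $\ka$.} Put $\ka=0$ and $\om=\ga-1$ in (\ref{sys}). Then $W$ and $\delta-\Pi$
obey closed equations, and on $\delta=\Pi$ the remaining characteristic polynomial is
$(s+3\ga/2)(s+2-3\ga)$. The four exponents are
\begin{equation}\label{exps}
-(4-3\ga),\qquad-3(1-\ga),\qquad-\tfrac32\ga,\qquad-(2-3\ga).
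\end{equation}
All are negative. A quadratic Lyapunov function of this constant system still decays
exponentially for $\ka\le\ka_0$ and $\tau\ge\tau_1$, if $\ka_0$ is small and $\tau_1$ is
large.

\emph{Intermediate $\ka$.} The mode crosses $[\ka_0,\ka_1]$ in a bounded interval of
$\tau$, with bounded coefficients. It is therefore amplified by at most a factor
independent of $k$.

Using (\ref{early}) on $0\le\tau\le\tau_1$, we obtain constants $C,\ep>0$ such that
\begin{equation}\label{decay}
|Y(a)|\le C\,a^{-\ep}\,|Y(1)|\qquad\text{for all }a\ge1\text{ and all }k>0 .
\end{equation}

Conversely, let $0<v^2\le v_*^2$. Equation (\ref{psi2}) has a regular singular point at
$y=\infty$, and hence a solution with $\vt\sim a^{s_+-2+3\ga/2}$. The exponent is now
nonnegative. This solution is the $k\to\infty$ limit of exact modes with fixed data at
$a=1$, so (\ref{decay}) is impossible.

\emph{The uniform decay (\ref{decay}) thus holds if and only if $v^2>v_*^2$. It holds in a
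causal model if and only if}
\begin{equation}\label{window}
\frac{\ga\,(1-\bb+v_*^2)}{(\al-\ga)(\ga-\bb)}<-c_4\le
\frac{\ga\,(2-\bb)}{(\al-\ga)(\ga-\bb)} .
\end{equation}

The interval is nonempty for $\ga<(9-\sqrt{17})/8\approx0.61$. The best fit $\ga=0.158$ of
Ref.~\onlinecite{CFR} gives $v_*^2\approx0.047$. Table \ref{tab} evaluates (\ref{vc4}) for
the pairs $(\al,\bb)$ listed in that work which have $\bb<\ga$. For its other pairs,
$\ro_c$ eventually becomes negative.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$[\al,\bb]$ & $-c_4$ at $v=0$ & $-c_4$ at $v=v_*$ & $-c_4$ at $v=1$\\
\hline\hline
$[1.15,0.01]$ & 1.07 & 1.12 & 2.14\\
\hline
$[1.3,0.01]$ & 0.93 & 0.97 & 1.86\\
$[1.3,0.1]$ & 2.15 & 2.26 & 4.53\\
\hline
$[4/3,0.01]$ & 0.90 & 0.94 & 1.81\\
$[4/3,0.1]$ & 2.09 & 2.20 & 4.40\\
\hline
$[1.4,0.01]$ & 0.85 & 0.89 & 1.71\\
$[1.4,0.1]$ & 1.97 & 2.08 & 4.17\\
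\hline
\end{tabular}
\end{center}
\caption{Values of $-c_4$ at which well-posedness begins, uniform decay begins and
causality ends, for $\ga=0.158$.}
\label{tab}
\end{table}

\subsection{The coincidence problem in an inhomogeneous universe}

We now return to the nonlinear equations, with $F=\ga p$ and any $v^2>0$. Future stability
is known for other accelerating models, such as power-law inflation \cite{Ringstrom} and
dust with a cosmological constant \cite{HS}. Those theorems do not cover the present
matter equations. We combine a decaying low-order norm with a high-order norm that is
allowed to grow, a device familiar from work on stable big bang formation \cite{FRS}.

Let $a$, $H$, $\om$, $\bar\ro$ and $\bar p$ be the background functions of $t$ given by
(\ref{bg}). Without any approximation, write
\begin{gather}
e_i^a=H\hat e_i^a,\qquad K_{il}=H(\delta_{il}+\hat K_{il}),\qquad N_{il}=H\hat N_{il},
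\nonumber\\
\ro=\bar\ro(1+\delta),\qquad p=\bar p(1+\Pi),\qquad J_i=\bar p\,W_i .
\end{gather}
Let $E=\delta-\om\Pi/v^2$ and $V=(\hat e,\hat K,\hat N,E,\Pi,W)$. On the background, the
only nonzero component of $V$ is $\hat e_i^a=\delta_i^a/aH$, which tends to zero because
the expansion accelerates. Since $\bar\ro=3H^2$ and $\bar p=3\om H^2$,
Eqs.~(\ref{matter}) and (\ref{grav}) take the form
\begin{equation}\label{Vsys}
\partial_\tau V+\hat e_i^a\mathcal A^i\partial_aV=\mathcal B(\om)V+\mathcal N(\om;V,V).
\end{equation}
The $\mathcal A^i$ are constant, and symmetric for a constant scalar product. The matrix
$\mathcal B$ and the quadratic map $\mathcal N$ are bounded and independent of position.

We differentiate (\ref{Vsys}) up to $s$ times, integrate by parts, and apply the usual
product and commutator inequalities \cite{Kato}. The result is
\begin{equation}\label{high}
\partial_\tau\|V\|_{H^s}\le\big(\Lambda+C_s\|V\|_{C^1}\big)\|V\|_{H^s},\qquad
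\Lambda=\sup_\om\|\mathcal B(\om)\| .
\end{equation}
The essential point is that $\Lambda$ does not depend on $s$, because $\mathcal B$
commutes with spatial derivatives.

The low-order estimate does not need a symmetric system, so we may use any consequence of
the Einstein equations. By Sec.~II\,B these all hold and $K$ is symmetric. Split
$\hat K_{il}=\Sigma_{il}+\frac13\vt\delta_{il}$, with $\Sigma$ trace free. We use the
Raychaudhuri equation for $\vt$, and for $\Sigma$ and $N$ the Gauss and Codazzi relations
\begin{align}
\partial_tK_{il}+\Theta K_{il}+{}^3\!R_{il}&=\tfrac12(\ro-p)\delta_{il},\nonumber\\
\partial_tN_{il}+K_{ij}N_{jl}&=-\epsilon_{lmn}D_mK_{ni}.
\end{align}
The quantities ${}^3\!R_{il}/H^2$ and $D_mK_{ni}/H^2$ are sums of terms of the types
$\hat e\,\partial\hat N$, $\hat N\hat N$, $\hat e\,\partial\hat K$ and $\hat N\hat K$. Up
to remainders bounded pointwise by $C|V|(|V|+|\partial V|)$, we therefore have
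\begin{align}
\partial_\tau\hat e&=\tfrac12(1+3\om)\hat e,&
\partial_\tau\hat N&=\tfrac12(1+3\om)\hat N,\nonumber\\
\partial_\tau\Sigma&=-\tfrac32(1-\om)\Sigma,&
\partial_\tau W_i&=-(4-3\ga)W_i,
\end{align}
while $(\delta,\vt,\Pi)$ obey (\ref{sys}) with $\ka=0$.

At $\om=\ga-1$ the exponents of this linear system are those in (\ref{exps}), together
with $-(1-3\ga/2)$ and $-\frac32(2-\ga)$. All are negative. There is thus a constant
scalar product in which the limiting linear flow contracts at some rate $3\ep>0$. The
remainders have $L^2$ norm at most $C\|V\|_{C^1}\|V\|_{L^2}$. In the $L^2$ norm built from
that scalar product,
\begin{equation}\label{low}
\partial_\tau\|V\|_{L^2}\le
\big(-3\ep+C|\om+1-\ga|+C\|V\|_{C^1}\big)\|V\|_{L^2}.
\end{equation}

We choose the constants in the following order.
\begin{enumerate}
\item Fix an integer $s\ge6(\Lambda+1+\ep)/\ep$.
\item Fix $d>0$ with $C_sd\le1$ and $Cd\le\ep$, and so small that $\|V\|_{C^1}\le d$
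makes $K$ positive definite.
\item Take $\tau_1$ so large that $C|\om+1-\ga|\le\ep$ for $\tau\ge\tau_1$.
\end{enumerate}
As long as $\|V\|_{C^1}\le d$, the $L^2$ norm decays at least like
$e^{-\ep(\tau-\tau_1)}$, and the $H^s$ norm grows at most like
$e^{(\Lambda+1)(\tau-\tau_1)}$. Sobolev embedding and interpolation give
\begin{equation}\label{boot}
\|V\|_{C^1}\le C\|V\|_{H^3}\le C\|V\|_{L^2}^{1-3/s}\|V\|_{H^s}^{3/s}
\le C_*\|V(\tau_1)\|_{H^s}\,e^{-\ep(\tau-\tau_1)/2},
\end{equation}
with $C_*$ independent of $\tau_1$. If $C_*\|V(\tau_1)\|_{H^s}\le d/2$, the bound
$\|V\|_{C^1}\le d$ is never saturated. By (i) the solution then exists for all
$\tau\ge\tau_1$ and obeys (\ref{boot}).

This smallness condition can always be arranged. First increase $\tau_1$ until the
background value of $V$ is small enough. Then take the data at a given $a_i>0$ close
enough to the background, and use continuous dependence on the bounded interval
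$[\ln a_i,\tau_1]$.

Finally, consider a future-inextendible causal geodesic with tangent $\xi$. The slices are
compact, so $t\to\infty$ along it. For $\tau\ge\tau_1$ the affine derivative of $\xi^0$ is
$-K(\xi,\xi)\le0$. Hence $t$ grows at most linearly in the affine parameter, which must be
unbounded. Also, (\ref{eos}) expresses $\ro_c/\ro_x$ as a function of
$p/\ro=\om(1+\Pi)/(1+\delta)$, which tends uniformly to $\ga-1$. We arrive at our main
result.

\emph{Let $0<\ga<2/3$, $\bb<\ga$, $\al\ge1$ and $v^2>0$. There is an integer $s$ with the
following property. Take any smooth data $(h,K,p)$ on $\mathbb T^3$ that are close enough
in $H^{s+2}$ to those of the solution (\ref{bg}) at some $a_i>0$. Then the solution of the
Einstein equations with the pointwise cutoff (\ref{cutoff}) and the linear interaction
exists for all later times and is future causally geodesically complete. For some
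$\ep'>0$,}
\begin{equation}\label{main}
\sup_{\mathbb T^3}\Big(\Big|\frac{\ro_c}{\ro_x}-r_\infty\Big|
+\Big|\frac{\Theta}{3H}-1\Big|+|\Sigma|+\frac{|J|}{\ro}\Big)=O(a^{-\ep'})
\qquad(a\to\infty).
\end{equation}

This does not conflict with the threshold (\ref{vstar}). The decay (\ref{main}) requires
control of many derivatives of the data, whereas (\ref{decay}) loses none.

\section{Conclusions}

Once the holographic relation is imposed locally, the interaction determines the sound
speed, $v^2=\bb-1+\Delta\zeta$. Acceleration requires $\bb<2/3$, so no coupling built from
the densities and the dark matter expansion can remove the instability of Ricci dark
energy. A term linear in $\dot\ro$ does remove it, and it turns every analytic background
interaction into a causal and well posed nonlinear theory.

The general linear interaction already contains this term, with a coefficient $c_4$ that
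the background cannot detect. We have found the exact ranges of $c_4$ for well-posedness,
causality and uniform decay. At the best fit of Ref.~\onlinecite{CFR}, all three hold for
$-2.14\lesssim c_4\lesssim-1.12$. The growth rate (\ref{growth}) makes $v$ observable. The
constant late-time ratio of the dark densities, previously known for FRW universes,
attracts an open set of inhomogeneous solutions of the full equations.

These results rest on stated assumptions. The dark energy has no anisotropic stress in the
dark matter frame, the momentum transfer has the form (\ref{transfer}), and the nonlinear
statements concern irrotational dark matter on $\mathbb T^3$. The interaction remains
phenomenological. We have made no new fit to data, and a comparison with the microwave
background will require baryons and radiation.

\end{document}
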